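\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\dH}{\mathbb{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coroll}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Convex bodies can break in Carnot groups]{Evolution by mean curvature flow in Carnot groups: convex bodies can break.}
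\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorems of Gage--Hamilton and Huisken, a convex body moving by mean curvature in a Euclidean space stays convex until it shrinks to a point. We prove that this fails for the horizontal mean curvature flow in every non-abelian Carnot group: a smooth, uniformly convex and horizontally convex body can break into arbitrarily many pieces. In the first Heisenberg group even an ellipsoid can break. The effect there is governed by the variance of the optimal martingale in the stochastic representation of the curve shortening flow.
\end{abstract}
\maketitle

\section{Introduction.}

A closed hypersurface of a Euclidean space which moves by its mean curvature may change topology before it disappears, as a dumbbell does when its neck closes. Convexity rules this out. Huisken (\cite{Hu}) and, for plane curves, Gage and Hamilton (\cite{GH}) proved that a convex hypersurface remains smooth and convex until it contracts to a round point. In this paper we ask whether convexity gives the same protection in sub-Riemannian geometries, and we show that it does not.

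The models of these geometries are the Carnot groups, the simplest non-abelian one being the Heisenberg group $\dH^1$. The motion is driven by the horizontal mean curvature, which is computed along a bracket generating family of vector fields $X_1,\dots,X_m$ and is undefined at the characteristic points. Bonk and Capogna studied this flow with a view to self-similar solutions and to the isoperimetric problem (\cite{Ca}). The level set method of \cite{CGG,ES} was extended to it by Capogna and Citti (\cite{CC}) and by Dirr, Dragoni and von Renesse (\cite{DDR}). The latter obtained a solution as the value function of a stochastic control problem, following the Euclidean results of \cite{BCQ,ST}. Comparison results under various assumptions are in \cite{CC,FLM,BC}, and a variational construction is in \cite{CNP}.

Much less is known about the shape of the evolving sets. Ferrari, Liu and Manfredi (\cite{FLM}) computed the evolution of the Kor\'anyi ball in $\dH^1$: it stays convex and shrinks to a point. Bombardieri, Fogagnolo and Franceschi (\cite{BFF}) constructed mean convex evolutions, and conjectured a cylindrical profile for a class of flows which become extinct at a single point. The preservation of horizontal convexity is raised in \cite{LZ} and is proved in \cite{KLZZ} under additional assumptions. To our knowledge, it was not known in any non-abelian Carnot group whether a convex body has to remain connected.

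Our main result (Theorem \ref{main}) settles this question in all of these groups. \emph{In every non-abelian Carnot group, and for every $N$, there is a smooth, uniformly convex and horizontally convex body whose evolution has at least $N$ components at some time.} The same happens to all nearby convex bodies. In $\dH^1$, for instance, the ellipsoid
\begin{equation}\label{ellipsoid}
(x_1-2\eps z)^2+x_2^2+\frac{\eps^2}{5}\Big(1-\frac{\eps^2z}{50}\Big)^2<1
\end{equation}
is disconnected at time $\frac12+\frac{\eps^2}{10}$, for all small $\eps>0$. These statements hold for every viscosity solution, so they do not depend on a sub-Riemannian comparison principle.

Our examples are long tubes around a line which is slightly tilted with respect to the vertical. Seen from the left-invariant frame, the cross section of such a tube is more and more sheared as one moves along the axis. To leading order each section moves by Euclidean mean curvature. If $m\geq3$, the shear shortens the life of a section, and we can play this against a concave variation of the radius. If $m=2$, the life of a section depends only on its area, which a shear preserves, and so nothing is seen at this order. We therefore expand the pinching time to second order in the tilt. The new term is the variance of the optimal process in the planar control problem. It is a bounded and non-constant function of the shear. Hence it is not concave, and this produces the necks.

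We work with set-theoretic subsolutions, modelled on those of Ilmanen (\cite{Il}), and our barriers are perturbed test functions in the spirit of Evans (\cite{Ev}). The optimal process comes from \cite{BCQ,ST}; see also \cite{LR}.

The paper is arranged as follows.

In Section 2 we fix the notation and collect the properties of generalized evolutions that we need.

In Section 3 we study the curve shortening flow of sheared discs and the variance of the associated optimal process.

In Section 4 we compute the pinching times of tilted tubes, to leading order in general and to second order in $\dH^1$.

In Section 5 we prove the main theorem, and we transfer it to other sub-Riemannian geometries.

The Appendix contains the proofs of two lemmas on the curve shortening flow near its extinction point.

\section{Mean curvature flow in Carnot groups.}

\subsection{Carnot groups and convex sets.}
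We identify a Carnot group $\G$ with its Lie algebra $V_1\oplus\dots\oplus V_k=\R^n$ by the exponential map, and we write $\delta_\lambda$ for the dilations. We fix any scalar product on $V_1$ and an orthonormal basis $X_1,\dots,X_m$ of left-invariant vector fields. The number $m$ is the \emph{rank} of $\G$. For a constant vector $w\in\R^m$ we set $X_w=\sum_i w_iX_i$. The integral curves of these fields are the \emph{horizontal lines}.

The word \emph{convex} has its usual meaning in $\R^n$. A set is \emph{horizontally convex} if it contains every segment of a horizontal line whose endpoints it contains. In step two, convexity is invariant under left translations and implies horizontal convexity.

\begin{ex}\label{quotient}
Let $\omega\neq0$ be a skew bilinear form on $\R^m$. We denote by $\G_\omega$ the group $\R^m\times\R$, with coordinates $(x,z)$ and
$$X_w=w\cdot\nabla_x+\tfrac12\,\omega(x,w)\,\partial_z .$$
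After an orthogonal change of $x$ and a rescaling of $z$, we may assume that $\omega(e_1,w)=w_2$. For $m=2$ this is $\dH^1$.

Every non-abelian $\G$ has a quotient of this form with the same rank: divide by the ideal $H\oplus V_3\oplus\dots\oplus V_k$, where $H$ is a hyperplane of $V_2$. The quotient map $\pi:\G\to\G_\omega$ is linear and $X_w(\varphi\circ\pi)=(X_w\varphi)\circ\pi$.
\end{ex}

\subsection{Generalized evolutions.}
Until Lemma \ref{hull}, $X_1,\dots,X_m$ may be any smooth vector fields on an open subset of $\R^n$. For $\varphi\in C^2$, let $\cX\varphi=(X_1\varphi,\dots,X_m\varphi)$. We call a unit vector $\nu\in\R^m$ a \emph{normal} for $\varphi$ at a point if $\cX\varphi=|\cX\varphi|\,\nu$ there. Thus every unit vector is a normal where $\cX\varphi=0$. We set
$$\cP_\nu\varphi=\varphi_t-\sum_{i=1}^mX_i^2\varphi+X_\nu^2\varphi .$$
With this notation, Definitions 3.2 and 5.1 of \cite{DDR} take the following form. As usual, $U^*$ and $U_*$ are the upper and lower semicontinuous envelopes of $U$.

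\begin{defi}\label{viscosity}
A bounded function $U(t,p)$, $t\geq0$, is a \emph{viscosity solution} of the level set equation with continuous datum $U_0$ if $U^*=U_*=U_0$ at $t=0$ and the following holds for all $\varphi\in C^2$. Whenever $U^*-\varphi$ has a local maximum (resp. $U_*-\varphi$ has a local minimum) at a positive time, there is a normal $\nu$ with $\cP_\nu\varphi\leq0$ (resp. $\geq0$) at that point.
\end{defi}

Solutions exist for every bounded continuous datum by Perron's method, with barriers $\varphi_0\pm Ct$, where $\varphi_0$ is smooth and constant outside a compact set. It will be convenient to argue with sets. We write $E_t$ for the slice at time $t$ of a space-time set $E$.

\begin{defi}
A closed space-time set $E$ is a \emph{subflow} if, whenever $\varphi\in C^2$ and $\varphi|_E$ has a local minimum at a positive time, there is a normal $\nu$ with $\cP_\nu\varphi\leq0$ at that point.
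\end{defi}

It is enough to test at strict minima. Note also that the condition ``$\cP_\nu\varphi\leq0$ for some normal $\nu$'' passes to limits, since the unit sphere is compact.

\begin{lemma}\label{levels}
If $U$ is a viscosity solution, then $\{U^*\geq0\}$ and $\{U_*\leq0\}$ are subflows.
\end{lemma}
\begin{proof}
Let $\varphi$ have a strict local minimum on $\{U^*\geq0\}$ at $(t,p)$, $t>0$. By the chain rule, the functions $U_j=-\exp(-jU^*)/j$ are subsolutions. They are negative, they tend to $0$ on $\{U^*\geq0\}$, and they tend to $-\infty$ locally uniformly elsewhere. So $U_j-\varphi$ has local maximum points tending to $(t,p)$, and we pass to the limit. For the second set, replace $U$ by $-U$.
\end{proof}

\begin{lemma}[Barriers]\label{barrier}
Let $E$ be a subflow, $\mathcal O$ an open set and $\varphi\in C^2([0,t_1]\times\mathcal O)$. Assume that $E\cap\{\varphi\leq0\}$ is a compact subset of $(0,t_1]\times\mathcal O$, and that $\cP_\nu\varphi>0$ on this set for all normals $\nu$. Then $\varphi\geq0$ on $E\cap([0,t_1)\times\mathcal O)$.
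\end{lemma}
\begin{proof}
Otherwise, for small $\gamma>0$, the function $\varphi+\gamma/(t_1-t)$ has a negative minimum on $E\cap([0,t_1)\times\mathcal O)$. It is attained at a positive time, and there $\cP_\nu\varphi<0$ for some normal $\nu$.
\end{proof}

\begin{lemma}[Limits]\label{limits}
Let $E^j$ be subflows for vector fields $X^j_i$, defined on open sets which exhaust $\R^n$, and let $X^j_i\to X_i$ in $C^1_{\rm loc}$. Let $E=\limsup E^j$ be the set of all subsequential limits of points $(t_j,p_j)\in E^j$. Then $E$ is a subflow for $X_1,\dots,X_m$, and $E_0=\limsup E^j_0$.
\end{lemma}
\begin{proof}
A strict local minimum point of $\varphi|_E$ is a subsequential limit of local minimum points of $\varphi|_{E^j}$. This gives the first claim. Suppose now that the ball $B_{2\rho}(p_0)$ misses $E^j_0$ for all large $j$. By Lemma \ref{barrier} we have $|p-p_0|^2-\rho^2+Ct\geq0$ on $E^j$, with $C$ independent of $j$. Hence $p_0\notin E_0$.
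\end{proof}

\begin{lemma}\label{hull}
In $\G_\omega$, a subflow which starts in a closed convex set stays in that set.
\end{lemma}
\begin{proof}
Let $l$ be affine and nonnegative on $E_0$. We have $X_w^2l=0$ and $|X_w^2|p|^2|\leq C(1+|p|^2)$ for $|w|=1$. So Lemma \ref{barrier} applies to $l+\gamma e^{C't}(1+|p|^2)$, with $C'$ large and any $\gamma>0$. Letting $\gamma\to0$, we get $l\geq0$ on $E$.
\end{proof}

\section{Curve shortening flow and the optimal process.}

\subsection{The arrival time.}
Let $K\subset\R^2$ be a convex body with smooth boundary of positive curvature. By \cite{GH}, the curve shortening flow contracts it to a round point $c$ at time $T=|K|/2\pi$. Let $u(\xi)$ be the time at which the curve passes through $\xi\in K$. We parametrize each curve by its outer normal $\nn=(\cos\vt,\sin\vt)$, and we set $\tau=J\nn$, where $J$ is the rotation by $\pi/2$. If $h(\vt,t)$ is the support function and $\kappa(\vt,t)$ is the curvature, then
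$$\xi=h\nn+h_\vt\tau,\qquad h_{\vt\vt}+h=1/\kappa,\qquad h_t=-\kappa,\qquad \nabla u=-\nn/\kappa .$$
Hence $\xi_\vt=\tau/\kappa$ and $\xi_t=-\kappa\nn-\kappa_\vt\tau$. So $(\vt,t)$ are coordinates on $K\setminus\{c\}$, and $d\xi=d\vt\,dt$. For any function $v$ we have $\tau\cdot\nabla v=\kappa v_\vt$ and
\begin{equation}\label{hess}
-D^2v(\tau,\tau)=-\kappa\,\nn\cdot\nabla v-\kappa(\kappa v_\vt)_\vt=v_t-\kappa^2v_{\vt\vt}.
\end{equation}
Moreover $D^2u(\tau,\tau)=-1$ and $\kappa D^2u(\tau,\nn)=\kappa_\vt$. The linearized operators for $h$ and for $u$ are
$$\cJ g=g_t-\kappa^2(g_{\vt\vt}+g),\qquad
\cL v=-D^2v(\tau,\tau)-2\kappa_\vt\,\tau\cdot\nabla v=v_t-(\kappa^2v_\vt)_\vt .$$
They satisfy $\cJ\kappa=0$, $\cJ\nn=0$ and $\cJ(\kappa v)=\kappa\,\cL v$.

Now let $K=K_{\sigma,\eps}$ depend smoothly on $(\sigma,\eps)$ in a compact rectangle, and assume that \emph{its area does not depend on $\sigma$}. Set $r=\sqrt{2(T-t)}$. We write $g=O_*(r^\beta)$ if $|\partial_\vt^j(r\partial_r)^kg|\leq C_{jk}r^\beta$ for all $j,k\geq0$, uniformly in the parameters.

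\begin{lemma}\label{linear}
Let $g$ be smooth in all variables for $0\leq t<T$, with $\cJ g=O_*(r^{1/2})$. Then $g=\alpha\kappa+d\cdot\nn+O_*(r^{5/2})$, where $\alpha\in\R$ and $d\in\R^2$ depend only on the parameters, and
$$2\pi\alpha=\lim_{t\to T}\int_0^{2\pi}\frac g\kappa\,d\vt=\int_0^{2\pi}\frac g\kappa\Big|_{t=0}d\vt+\int_K\frac{\cJ g}{\kappa}\,d\xi .$$
\end{lemma}

\begin{lemma}\label{regular}
The point $c$ and its $\sigma$-derivatives are continuous in $(\sigma,\eps)$, and
$$\partial_\sigma^k(h-c\cdot\nn-r)=O_*(r^{5/2})\qquad\text{for all }k\geq0.$$
The vector $Y=r\nn$ and the function $u=T-|Y|^2/2$ are of class $C^2$ in $(\xi,\sigma)$, with norms bounded uniformly in $\eps$. They are smooth in $(\xi,\sigma,\eps)$ where $\xi\neq c$. Finally,
\begin{equation}\label{umbilic}
|D^2u+I|\leq C\,|\xi-c|^{1/2}\,|\nabla u| .
\end{equation}
\end{lemma}

For a single curve much finer regularity is known (\cite{KS,HZ}). Since we need the dependence on the parameters, we prove both lemmas in the Appendix.

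\subsection{The variance of the optimal process.}
Let $S_\sigma a=a+\sigma a_2e_1$ be the shear, and let $D$ be the closed unit disc. In the rest of this section $K=S_\sigma D$. Then $T=\frac12$ and $\int_K\xi_2^2\,d\xi=\frac\pi4$, and $c=0$ by symmetry.

Given $\xi\in K\setminus\{0\}$ and a real Brownian motion $W$, consider the It\^o equation
$$dM_s=\sqrt2\,\tau(M_s)\,dW_s,\qquad M_0=\xi .$$
This is the optimal path in the control problem of \cite{BCQ,ST}. By It\^o's formula, $u(M_s)=u(\xi)-s$. So $M$ stays away from the origin and reaches $\partial K$ at the deterministic time $u(\xi)$. We call $(Z_1,Z_2)$ the point that it reaches, and we define
$$q(\sigma)=\frac1{2\pi}\int_{S_\sigma D}\Var_\xi(Z_2)\,d\xi .$$

\begin{prop}\label{variance}
We have
\begin{equation}\label{identity}
\int_{S_\sigma D}h\,h_{\sigma\vt}\,d\xi=\pi\Big(q(\sigma)-\frac18\Big).
\end{equation}
The function $q$ is smooth, $q(0)=\frac18$, and $0\leq q(\sigma)\leq2/\sigma^2$ for $\sigma\neq0$.
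\end{prop}
\begin{proof}
Let $\psi$ solve $\psi_t=\kappa^2\psi_{\vt\vt}$, with $\psi=\xi_2^2/2$ at $t=0$. It is bounded, and $D^2\psi(\tau,\tau)=0$ by \eqref{hess}. So both $M$ and $\psi(M)$ are bounded martingales, and
$$\Var_\xi(Z_2)=2\psi(\xi)-\xi_2^2.$$
Differentiating the equation for $\psi$ gives $\cL\psi_\vt=0$, that is $\cJ(\kappa\psi_\vt)=0$. At $t=0$ we have $\kappa\psi_\vt=\xi_2\cos\vt$. This is the normal velocity of $\partial K$ under the shear, which is $h_\sigma$. Since $\cJ h_\sigma=0$, it follows that $\kappa\psi_\vt=h_\sigma$ at all times. By \eqref{hess},
$$\nabla\psi=h_\sigma\tau-h_{\sigma\vt}\nn,\qquad \xi\cdot\nabla\psi=h_\vt h_\sigma-h\,h_{\sigma\vt}.$$
We integrate by parts in $\vt$ and then use the divergence theorem. The origin gives no contribution, because $\psi$ is bounded. We find
$$\int_Kh\,h_{\sigma\vt}=-\frac12\int_K\xi\cdot\nabla\psi=\int_K\psi-\frac14\int_{\partial K}\xi_2^2\;\xi\cdot\nn=\int_K(\psi-\xi_2^2),$$
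which is \eqref{identity}. Written as an integral in $(\vt,t)$, the left side is smooth in $\sigma$ by Lemma \ref{regular}. It vanishes at $\sigma=0$, where $h$ does not depend on $\vt$.

Finally, $\Var_\xi(Z_1)\leq2u(\xi)\leq1$, and $|Z_1-\sigma Z_2|\leq1$ because $Z\in S_\sigma D$. Hence $\sigma^2\Var_\xi(Z_2)\leq4$, which gives the upper bound.
\end{proof}

The next lemma provides the corrector for our barriers. We write $\bar\xi=(\xi_1,-\xi_2)$.

\begin{lemma}\label{corrector}
Fix $\sigma_0,\ell_0\in\R$ and let $K=S_{\sigma_0}D$. There is $v\in C^2(\R^2)$ such that
\begin{equation}\label{cell}
\cL v=8\xi_2^2-4\,\bar\xi\cdot\nabla u+2h\,h_{\sigma\vt}\ \text{ in }K\setminus\{0\},\qquad v=-\ell_0\,\xi\cdot\nabla u\ \text{ on }\partial K,
\end{equation}
with $D^2v(0)=0$ and $v(0)=\frac78+q(\sigma_0)+\ell_0$.
\end{lemma}
\begin{proof}
Call $f$ the right side of the equation. Since $c=0$ for all $\sigma$, Lemma \ref{regular} gives $f=O_*(r^2)$. Solve $\cJ g=\kappa f$ with $g=\ell_0h$ at $t=0$. Then $v=g/\kappa$ satisfies \eqref{cell}. By symmetry $g$ is $\pi$-periodic in $\vt$, so $d=0$ in Lemma \ref{linear}, and $v=\alpha+O_*(r^{7/2})$. Therefore $v$ is $C^2$ as a function of $Y$, and hence of $\xi$, and its first and second derivatives vanish at $0$. It is smooth up to $\partial K$, so it can be extended to $\R^2$.

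The field $\bar\xi$ is divergence free and $u=0$ on $\partial K$, so $\int_K\bar\xi\cdot\nabla u=0$. At $t=0$ we have $\int h/\kappa\,d\vt=2|K|=2\pi$. Lemma \ref{linear} and \eqref{identity} now give $\alpha=\ell_0+1+q(\sigma_0)-\frac18$.
\end{proof}

\section{Pinching times of tilted tubes.}

In this section we work in $\G_\omega$, and $\eps>0$ is small. On the half-space $\{1+\eps x_2>0\}$ we introduce the coordinates
$$\sigma=\frac{2\eps^2z}{1+\eps x_2}\in\R,\qquad a=x-\frac\sigma\eps\,e_1\in\R^m .$$
Since $\omega(e_1,w)=w_2$, a direct computation gives
\begin{gather}
X_w\sigma=\frac{\eps^2\,\omega(a,w)}{1+\eps a_2},\qquad X_wa=w-\frac{\eps\,\omega(a,w)}{1+\eps a_2}\,e_1,\label{fields}\\
x-2\eps z\,e_1=S_{-\sigma}a,\qquad 2\eps^2z=(1+\eps a_2)\,\sigma,\label{shear}
\end{gather}
where $S_\sigma a=a+\sigma a_2e_1$ now acts on $\R^m$. The level sets of $\sigma$ lie in the hyperplanes
$$\Pi_\sigma=\{2\eps^2z=\sigma(1+\eps x_2)\}.$$

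\begin{defi}
An open set $\Omega\subset\G_\omega$ is \emph{pinched} at $(t,\sigma)$ if $E_t\cap\Pi_\sigma=\emptyset$ for every subflow $E$ with $E_0\subset\overline\Omega$. It \emph{survives} at $(t,\sigma)$ if there is a point $p\in\Pi_\sigma$, with $1+\eps x_2>0$, such that $p\notin F_t$ for every subflow $F$ with $F_0\cap\Omega=\emptyset$.
\end{defi}

By a \emph{profile} we mean a concave function on $\R$ which tends to $-\infty$ at both ends.

\subsection{The leading order.}
Let $B$ be the closed unit ball of $\R^m$. We denote by $\mathcal T(\sigma)$ the extinction time of the ellipsoid $S_\sigma B$ under the Euclidean mean curvature flow.

\begin{prop}\label{leading}
Let $\lambda$ be a profile with $\lambda(\sigma_0)>0$, let $t>0$, and consider the bounded convex set
$$\Omega_\eps=\{|x-2\eps z\,e_1|<\lambda(2\eps^2z)\}.$$
For all small $\eps$, this set is pinched at $(t,\sigma_0)$ if $t>\lambda(\sigma_0)^2\mathcal T(\sigma_0)$, and it survives there if $t<\lambda(\sigma_0)^2\mathcal T(\sigma_0)$.
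\end{prop}
\begin{proof}
By \eqref{fields}, $X_i\to\partial_{a_i}$ locally smoothly in the coordinates $(a,\sigma)$. So, by Lemma \ref{limits}, an upper limit of subflows along a sequence $\eps\to0$ is a subflow for $\partial_{a_1},\dots,\partial_{a_m}$. Its slice at $\sigma=\sigma_0$ is a Euclidean subflow in $\R^m$. To see this, add $j(\sigma-\sigma_0)^2$ to a test function $\varphi(t,a)$ with a strict minimum on the slice, and let $j\to\infty$. The indicator function of a Euclidean subflow is a subsolution, so the Euclidean comparison principle (\cite{CGG,Gi}) applies to it.

Set $K=\lambda(\sigma_0)S_{\sigma_0}B$. This ellipsoid shrinks to the origin at time $\lambda(\sigma_0)^2\mathcal T(\sigma_0)$. Suppose that $\Omega_\eps$ is not pinched along a sequence $\eps\to0$. By Lemma \ref{hull} and \eqref{shear}, the corresponding points of $E_t\cap\Pi_{\sigma_0}$ have bounded coordinate $a$. In the limit we get a Euclidean subflow which starts in $K$ and is not empty at time $t$. Hence $t\leq\lambda(\sigma_0)^2\mathcal T(\sigma_0)$.

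Suppose instead that $\Omega_\eps$ does not survive along a sequence. Considering the point $(a,\sigma)=(0,\sigma_0)$, we get a Euclidean subflow which starts outside the interior of $K$ and contains the origin at time $t$. Hence $t\geq\lambda(\sigma_0)^2\mathcal T(\sigma_0)$.
\end{proof}

\begin{lemma}\label{decay}
If $m\geq3$, then $\mathcal T(\sigma)\to0$ and $\sigma^2\mathcal T(\sigma)\to\infty$ as $\sigma\to+\infty$.
\end{lemma}
\begin{proof}
The semi-axes of $S_\sigma B$ are $\mu^{-1},1,\dots,1,\mu$, where $\mu-\mu^{-1}=\sigma$. Since $m\geq3$, the ellipsoid lies in a cylinder over an ellipse with semi-axes $\mu^{-1}$ and $1$. So $\mathcal T(\sigma)\leq1/(2\mu)$.

On the other hand, after rotations the ellipsoids $\mu S_\sigma B$ exhaust an open slab of width $2$. Such a slab contains a compact convex ancient solution of the mean curvature flow (\cite{BLT}). Each time slice of this solution lies in our ellipsoids for large $\mu$, and therefore $\mu^2\mathcal T(\sigma)\to\infty$.
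\end{proof}

\subsection{The second order in the Heisenberg group.}
If $m=2$, then $\mathcal T\equiv\frac12$ and Proposition \ref{leading} cannot produce a neck. We need the following finer result.

\begin{teo}\label{second}
Let $\ell$ be a profile and $\sigma_0,\theta\in\R$. In $\dH^1$, consider the bounded convex set and the time
$$\Omega_\eps=\{(x_1-2\eps z)^2+x_2^2<1+2\eps^2\ell(2\eps^2z)\},\qquad t_\eps=\frac12+\eps^2\Big(\frac18+\theta\Big).$$
For all small $\eps$, the set $\Omega_\eps$ is pinched at $(t_\eps,\sigma_0)$ if $\theta>q(\sigma_0)+\ell(\sigma_0)$, and it survives there if $\theta<q(\sigma_0)+\ell(\sigma_0)$.
\end{teo}

\begin{proof}
Throughout the proof $0\leq t\leq1$, $|\sigma-\sigma_0|\leq1$ and $a$ is bounded. Since $m=2$, for any normal $\nu$ we have $\cP_\nu\varphi=(\partial_t-X_w^2)\varphi$, where $w=J\nu$ is a unit vector with $X_w\varphi=0$.

\smallskip
\emph{Step 1: coordinates which remove the terms of order $\eps$.} We identify $\R^2$ with $\C$, and we set
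$$\eta=(1+\eps a_2)\,a,\qquad \xi=\frac{\exp(2i\eps\eta)-1}{2i\eps}+2i\eps t .$$
Both are equal to $a+O(\eps)$. In the original variables $\eta_1=x_1+\eps x_1x_2-2\eps z$ and $\eta_2=x_2+\eps x_2^2$. Hence $X_w\eta=(1+2\eps x_2)w$ and $(1+2\eps x_2)^2=1+4\eps\eta_2$. For $|w|=1$, let
$$b=X_w\xi=(1+2\eps x_2)\exp(2i\eps\eta)\,w .$$
Then
\begin{equation}\label{length}
|b|^2=(1+4\eps\eta_2)\exp(-4\eps\eta_2)=1-8\eps^2\xi_2^2+O(\eps^3).
\end{equation}
We differentiate once more and use $w^2=1+2iw_2w$. Up to a real multiple of $b$ of size $O(\eps)$, we get
\begin{equation}\label{accel}
X_w^2\xi\equiv2i\eps(1+4\eps\eta_2)\exp(2i\eps\eta)=\partial_t\xi-4\eps^2\bar\xi+O(\eps^3).
\end{equation}
By \eqref{fields}, there is a vector $y=J\xi+O(\eps)$, independent of $w$, such that
\begin{equation}\label{slow}
X_w\sigma=\eps^2\,y\cdot b,\qquad X_w^2\sigma=O(\eps^3).
\end{equation}

Now let $\Phi(\xi,\sigma,t)$ have bounded $C^2$ norm, and let $\varphi$ be the same function written in the variables $(t,x,z)$. The symbols $\nabla$ and $D^2$ refer to $\xi$. The condition $X_w\varphi=0$ reads
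\begin{equation}\label{tangent}
b\cdot(\nabla\Phi+\eps^2\Phi_\sigma\,y)=0.
\end{equation}
It implies $b\cdot\nabla\Phi=O(\eps^2)$, so the multiple of $b$ omitted in \eqref{accel} contributes only $O(\eps^3)$. Under condition \eqref{tangent} we thus have
\begin{equation}\label{operator}
(\partial_t-X_w^2)\varphi=\Phi_t-D^2\Phi(b,b)+4\eps^2\,\bar\xi\cdot\nabla\Phi-2\eps^2(J\xi\cdot b)(b\cdot\nabla\Phi_\sigma)+O(\eps^3).
\end{equation}

\smallskip
\emph{Step 2: the barriers.} Let $K_{\sigma,\eps}$ be the image of $S_\sigma D$ under the map $a\mapsto\xi$ at $t=0$. For small $\eps\geq0$ this is a smooth family of bodies with positively curved boundary. The Jacobian of the map is
$$(1+\eps a_2)(1+2\eps a_2)\exp(-4\eps a_2-4\eps^2a_2^2)=1-\eps a_2-6\eps^2a_2^2+O(\eps^3).$$
It depends only on $a_2$. So the area of $K_{\sigma,\eps}$ is exactly independent of $\sigma$, and the extinction time is
$$T_\eps=\tfrac12-\tfrac34\eps^2+O(\eps^3).$$

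Let $u(\xi,\sigma,\eps)$ be the arrival time, to which Lemma \ref{regular} applies. We extend it smoothly to a fixed collar outside $K_{\sigma,\eps}$, in which $u<0$ and $\nabla u\neq0$. There we define $\nn$, $\kappa$ and $\tau$ by $\nabla u=-\nn/\kappa$ and $\tau=J\nn$. Set $A=D^2u+I$. The function $A(\tau,\tau)$ is smooth near $\partial K_{\sigma,\eps}$ and vanishes inside. Hence it is $O(\eps^3)$ within distance $O(\eps)$ of $K_{\sigma,\eps}$.

Let $v(\xi)$ be given by Lemma \ref{corrector} with $\ell_0=\ell(\sigma_0)$, and let $\gamma=\frac13|q(\sigma_0)+\ell_0-\theta|>0$. We define
$$\chi=\gamma\eps^2+(\sigma-\sigma_0)^2,\qquad \Phi^\pm=u+\eps^2v-t\pm(1+t)\chi .$$
We consider the corresponding functions $\varphi^\pm$ on $[0,1]\times\mathcal O$, where
$$\mathcal O=\{\rho<1+\rho_0,\ |\sigma-\sigma_0|<1\},\qquad \rho=|S_{-\sigma}a|,$$
and $\rho_0>0$ is small and fixed.

\smallskip
\emph{Step 3: the differential inequalities.} We claim that, for small $\eps$,
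\begin{equation}\label{strict}
\pm(\partial_t-X_w^2)\varphi^\pm>0
\end{equation}
whenever $X_w\varphi^\pm=0$ and $\xi$ is within distance $O(\eps)$ of $K_{\sigma,\eps}$. Let $e=b/|b|$. By \eqref{length} and \eqref{operator},
$$(\partial_t-X_w^2)\varphi^\pm=\pm\chi+\eps^2\cR+O(\eps^3),$$
where
$$\cR=-\frac{A(e,e)}{\eps^2}+8\xi_2^2D^2u(e,e)-D^2v(e,e)+4\,\bar\xi\cdot\nabla u-2(J\xi\cdot e)(e\cdot\nabla u_\sigma).$$
It is enough to show that $\cR$ is bounded, and that it tends to zero uniformly as $(\sigma,\eps)\to(\sigma_0,0)$. Indeed, we can then use $\chi\geq\gamma\eps^2$ where $|\sigma-\sigma_0|\leq\sqrt\eps$, and $\chi\geq\eps$ elsewhere.

If $\xi=c$, then $A=0$. Otherwise, changing the sign of $w$ if necessary, we write $e=\beta\nn+\sqrt{1-\beta^2}\,\tau$. Condition \eqref{tangent} gives
$$\beta=\eps^2\kappa\;e\cdot(\nabla v+\Phi^\pm_\sigma\,y),$$
while
$$A(e,e)=2\beta\sqrt{1-\beta^2}\,A(\tau,\nn)+\beta^2A(\nn,\nn)+O(\eps^3).$$
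Since $|\beta|\leq\min(1,C\eps^2\kappa)$ and $\kappa=1/|\nabla u|$, estimate \eqref{umbilic} yields
\begin{equation}\label{centre}
\eps^{-2}|A(e,e)|\leq C|\xi-c|^{1/2}+C\eps .
\end{equation}
This covers the characteristic points, where $w$ is arbitrary. It follows that $\cR$ is bounded.

Take now a sequence along which $(\sigma,\eps)\to(\sigma_0,0)$ and $\xi$ converges. Then $c\to0$. If $\xi\to0$, every term of $\cR$ tends to zero, by \eqref{centre} and $D^2v(0)=0$. If the limit of $\xi$ is not $0$, then $e\to\tau$ and $\Phi_\sigma^\pm\to u_\sigma$. Using $J\xi\cdot\tau=h$ and $\kappa A(\tau,\nn)=\kappa_\vt$, we find that $\cR$ tends to
\begin{multline*}
-2\kappa_\vt(\tau\cdot\nabla v+hu_\sigma)-8\xi_2^2-D^2v(\tau,\tau)+4\,\bar\xi\cdot\nabla u-2h\kappa(u_\sigma)_\vt\\
=\cL v-8\xi_2^2+4\,\bar\xi\cdot\nabla u-2h(\kappa u_\sigma)_\vt .
\end{multline*}
Differentiating $u(h\nn+h_\vt\tau,\sigma,0)=t$ in $\sigma$ gives $\kappa u_\sigma=h_\sigma$. So the limit is zero by \eqref{cell}, and \eqref{strict} is proved.

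\smallskip
\emph{Step 4: the initial and lateral conditions.} Set $\zeta=\eps^3+\eps^2|\sigma-\sigma_0|$, and note that $\zeta\leq C\eps\chi$. The function $\ell$ is locally Lipschitz. So, by \eqref{shear}, $\Omega_\eps$ is given in $\mathcal O$ by an inequality of the form $\rho<1+\eps^2\ell_0+O(\zeta)$.

Let $t=0$ and let $C_0$ be large. Where $|\rho-1|\geq C_0\eps^2$, the function $u+\eps^2v$ has the sign of $1-\rho$. Where $|\rho-1|\leq C_0\eps^2$, Taylor's formula and the boundary condition in \eqref{cell} give
$$u+\eps^2v=(-\xi\cdot\nabla u)(1+\eps^2\ell_0-\rho)+O(\zeta),$$
and $-\xi\cdot\nabla u>0$. Therefore, at $t=0$ and for small $\eps$, we have $\varphi^+>0$ on $\mathcal O\cap\overline{\Omega_\eps}$ and $\varphi^-<0$ on $\mathcal O\setminus\Omega_\eps$.

Let now $0\leq t\leq1$. At the points of $\overline{\mathcal O}$ which lie in $\overline{\Omega_\eps}$ or satisfy $\varphi^-\geq0$, we have $\rho\leq1+O(\eps)$. So $\xi$ is within distance $O(\eps)$ of $K_{\sigma,\eps}$, and $-O(\eps)\leq u\leq T_\eps$. It follows that $\varphi^+>0$ on $\partial\mathcal O\cap\overline{\Omega_\eps}$ and $\varphi^-<0$ on $\partial\mathcal O$.

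\smallskip
\emph{Step 5: conclusion.} Let $E$ and $F$ be subflows with $E_0\subset\overline{\Omega_\eps}$ and $F_0\cap\Omega_\eps=\emptyset$. By Lemma \ref{hull}, $E$ stays in $\overline{\Omega_\eps}$. Steps 3 and 4 allow us to apply Lemma \ref{barrier} to $E$ with $\varphi^+$, and to $F$ with $-\varphi^-$. Thus, in $[0,1)\times\mathcal O$,
$$\varphi^+\geq0\ \text{ on }E,\qquad \varphi^-\leq0\ \text{ on }F .$$
Take $\sigma=\sigma_0$ and $t=t_\eps$. The maximum of $u+\eps^2v-t_\eps$ over $\xi$, and its value at $\xi=c$, are both of the form
$$T_\eps+\eps^2v(0)-t_\eps+o(\eps^2)=\eps^2\big(q(\sigma_0)+\ell_0-\theta\big)+o(\eps^2).$$
Moreover $(1+t_\eps)\chi\leq2\gamma\eps^2$. If $\theta>q(\sigma_0)+\ell_0$, then $\varphi^+<0$ on the whole section, and so $E_{t_\eps}$ misses $\Pi_{\sigma_0}$. If $\theta<q(\sigma_0)+\ell_0$, then $\varphi^->0$ at the point $\xi=c$, and so this point is not in $F_{t_\eps}$.
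\end{proof}

\section{Convex bodies which break under horizontal mean curvature flow.}

We can now state and prove the main result.

\begin{teo}\label{main}
Let $\G$ be a non-abelian Carnot group and let $N\geq2$. There are a time $t_*>0$ and a bounded, convex and horizontally convex open set $\Omega\subset\G$, whose boundary is smooth and has positive principal curvatures, with the following property.

Let $U$ be any viscosity solution whose datum is positive in $\Omega$ and negative outside $\overline\Omega$. Then the set $\{U^*(t_*,\cdot)\geq0\}$ has at least $N$ connected components which meet the open set $\{U_*(t_*,\cdot)>0\}$.

Every convex open set close enough to $\Omega$ in the Hausdorff distance has the same property. If $\G$ has rank two and $N=2$, then $\Omega$ can be chosen to be an ellipsoid.
\end{teo}

\begin{proof}
Let us say that an open set $\Omega$ \emph{breaks} if there are $t_*>0$, a closed set $\Sigma$, and points $p_1,\dots,p_N$ in different components of the complement of $\Sigma$, such that:
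\begin{enumerate}
\item[(a)] $E_{t_*}\cap\Sigma=\emptyset$ for every subflow $E$ with $E_0\subset\overline\Omega$;
\item[(b)] $p_1,\dots,p_N\notin F_{t_*}$ for every subflow $F$ with $F_0\cap\Omega=\emptyset$.
\end{enumerate}
By Lemma \ref{levels}, a set which breaks has the property in the statement.

In $\G_\omega$, suppose that there are $\sigma_1<\dots<\sigma_{2N-1}$ such that $\Omega$ survives at $(t_*,\sigma_j)$ for odd $j$ and is pinched at $(t_*,\sigma_j)$ for even $j$. Then $\Omega$ breaks, with $\Sigma=\bigcup_j\Pi_{\sigma_{2j}}$, because any two of the surviving points are strictly separated by one of these hyperplanes. In the first two steps we find bounded convex sets with this alternation.

\smallskip
\emph{Step 1: $\G_\omega$ with $m\geq3$.} By Lemma \ref{decay}, the function $\phi=\mathcal T^{-1/2}$ satisfies $\phi\to\infty$ and $\phi/\sigma\to0$ as $\sigma\to+\infty$. We build a piecewise affine profile $\lambda$ with $\lambda(\sigma_j)>\phi(\sigma_j)$ for odd $j$ and $0<\lambda(\sigma_j)<\phi(\sigma_j)$ for even $j$.

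Start with $\sigma_1=0$ and $\lambda(\sigma)=\phi(0)+1+\sigma$ for $\sigma\leq0$. Suppose that $\lambda$ is defined up to $\sigma_j$, with $j$ odd. Choose $\sigma_{j+1}>\sigma_j$ with $\phi(\sigma_{j+1})>\lambda(\sigma_j)$. Continue $\lambda$ with a positive slope, smaller than the previous one, and so small that $\lambda(\sigma_{j+1})<\phi(\sigma_{j+1})$. Keeping this slope, we reach a point $\sigma_{j+2}$ where $\lambda>\phi$ again. After $\sigma_{2N-1}$ we use the slope $-1$. Proposition \ref{leading} gives the alternation, with $t_*=1$ and $\eps$ small.

\smallskip
\emph{Step 2: the Heisenberg group.} By Proposition \ref{variance}, $q$ is smooth, nonnegative and not constant. So it is not concave on $\R$, and $q''>0$ on some compact interval $I$. Choose $\sigma_1<\dots<\sigma_{2N-1}$ in $I$, and a smooth function $f$ with $f(\sigma_j)=(-1)^{j+1}$. For small $\gamma>0$ the function $\ell=-q+\gamma f$ is concave on $I$, and it extends to a profile. Theorem \ref{second}, with $\theta=0$, gives the alternation.

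For $N=2$ we can use instead $\ell(\sigma)=-\frac1{10}(1-\frac{\sigma}{100})^2$. Proposition \ref{variance} gives
$$(q+\ell)(0)=\tfrac1{40},\qquad (q+\ell)(10)\leq\tfrac{2}{100}-\tfrac{81}{1000}<-\tfrac1{40},\qquad (q+\ell)(100)\geq0 .$$
Taking $\theta=-\frac1{40}$, we find that the ellipsoid \eqref{ellipsoid} breaks, with $t_*=\frac12+\frac{\eps^2}{10}$.

\smallskip
\emph{Step 3: lifting to $\G$.} Let $\pi:\G\to\G_\omega$ be as in Example \ref{quotient}. Let $\Omega'\subset\G_\omega$ be a bounded convex open set which breaks, with data $t_*$, $\Sigma'$, $p_i'$. Set $\Sigma=\pi^{-1}(\Sigma')$ and choose $p_i\in\pi^{-1}(p'_i)$.

We first show that, if $E$ is a subflow in $\G$, then $\overline{\pi(E)}$ is a subflow in $\G_\omega$ with initial slice $\overline{\pi(E_0)}$. The left translates of $E$ are subflows. Take its translates by a countable dense subset of $\ker\pi$, each repeated infinitely often. Their upper limit is $\pi^{-1}(\overline{\pi(E)})$. By Lemma \ref{limits} this is a subflow, with initial slice $\pi^{-1}(\overline{\pi(E_0)})$. It remains to test it with functions $\varphi\circ\pi$.

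It follows that (a) holds for every open set contained in $\pi^{-1}(\Omega')$. We claim that there is a compact set $C\subset\pi^{-1}(\Omega')$ such that (b) holds for every open set containing $C$. If not, exhaust $\pi^{-1}(\Omega')$ by compact sets $C_j$. We find an index $i$ and, along a subsequence, subflows $F^j$ with $F^j_0\cap C_j=\emptyset$ and $p_i\in F^j_{t_*}$. By Lemma \ref{limits}, $F=\limsup F^j$ is a subflow which starts outside $\pi^{-1}(\Omega')$ and contains $(t_*,p_i)$. Then $\overline{\pi(F)}$ contradicts (b) for $\Omega'$. Hence every open set $\Omega$ with
\begin{equation}\label{sandwich}
C\subset\Omega\subset\pi^{-1}(\Omega')
\end{equation}
breaks.

\smallskip
\emph{Step 4: the choice of $\Omega$.} We have $X_w^2|p|^2>0$ near the identity, for all unit vectors $w$. A horizontal segment with endpoints in the ball $B_{r_0}$ has length at most $2r_0$. So, for small $r_0$, the function $|p|^2$ is convex along all such segments.

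Choose a smooth convex function $\Psi$ on $\G_\omega$ which is negative on $\pi(C)$ and satisfies $\{\Psi\leq0\}\subset\Omega'$. Multiplying it by a constant, we may assume that $\Psi>-r_0^2$. If $\Omega'$ is an ellipsoid, we take $\Psi$ quadratic. For large $R$, the set
$$\Omega=\{p\in\G:\ \Psi(\pi(p))+|\delta_{1/R}\,p|^2<0\}$$
contains $C$, and its closure is a compact subset of $\pi^{-1}(\Omega')$. Thus \eqref{sandwich} holds for $\Omega$ and for all nearby convex open sets. The defining function has positive definite Hessian, so $\partial\Omega$ is smooth with positive principal curvatures. If $\Psi$ is quadratic, $\Omega$ is an ellipsoid.

Finally, $\pi$ maps horizontal lines to straight lines, dilations preserve horizontal lines, and $\delta_{1/R}\Omega\subset B_{r_0}$. So the defining function is convex along every horizontal segment with endpoints in $\Omega$. Hence $\Omega$ is horizontally convex.
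\end{proof}

\begin{rem}[The stochastic target problem]
In groups of step two, the value function of \cite{DDR} with a bounded Lipschitz terminal cost is, after time reversal, a viscosity solution (\cite{DDR}, Theorem 5.1 and Lemma 5.2). We apply Theorem \ref{main} to its negative, choosing a cost which is negative in $\Omega$ and positive outside $\overline\Omega$. It follows that the set of points from which the controlled process can be steered almost surely into the convex target $\overline\Omega$, in time $t_*$, has at least $N$ components.
\end{rem}

\begin{rem}
Horizontally convex sets may be disconnected, so the theorem does not decide whether horizontal convexity is preserved. It shows that neither horizontal nor ordinary convexity of the initial set prevents a change of topology. We do not know whether ellipsoids can break in $\dH^n$ for $n\geq2$.
\end{rem}

Since the phenomenon is stable, it also occurs at small scales in other sub-Riemannian geometries, for example in the roto-translation group.

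\begin{coroll}
Let $X_1,\dots,X_m$, with $m<n$, be H\"ormander vector fields on $\R^n$ which are linearly independent and equiregular near a point $o$. Complete them by brackets to a frame $X_1,\dots,X_n$ adapted to the flag of the distribution, and use the coordinates $p\mapsto\exp(\sum_ip_iX_i)(o)$. For every $N$, every neighborhood of $o$ contains a smooth, uniformly convex body whose evolution has, at some time, at least $N$ components in the sense of Theorem \ref{main}.
\end{coroll}
\begin{proof}
In these coordinates, the fields $s\,(\delta_{1/s})_*X_i$ converge locally smoothly, as $s\to0$, to the generators of a Carnot group $\G$ in exponential coordinates (\cite{Me,Be}). This group is not abelian, since $m<n$. Take $\Omega$, $t_*$, $\Sigma$ and $p_i$ as in the previous proof.

We dilate and left translate the barrier used in Lemma \ref{limits}. This gives an open ball $B_R$, containing the points $p_i$, such that $E_{t_*}\subset B_R$ for all subflows in $\G$ with $E_0\subset\overline\Omega$. So we may replace $\Sigma$ by the compact set $(\Sigma\cap B_R)\cup\partial B_R$. By Lemma \ref{limits}, properties (a) and (b) then hold for the rescaled fields when $s$ is small. Therefore $\delta_s\Omega$ breaks for the original fields, at time $s^2t_*$.
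\end{proof}

\section{Appendix.}

Here we prove Lemmas \ref{linear} and \ref{regular}. We first note that, uniformly in the parameters,
\begin{equation}\label{round}
r\kappa\to1\ \text{ as }r\to0,\qquad r\kappa=O_*(1).
\end{equation}
For a single curve this is the theorem of \cite{GH}. To obtain the uniformity, recall that the isoperimetric ratio decreases along the flow (\cite{Ga}). For fixed $r$ it is continuous in the parameters, so by Dini's theorem it tends to $4\pi$ uniformly. By Bonnesen's inequality, the curves rescaled by $1/r$ are then uniformly close to unit circles. Being convex, they are locally graphs with bounded slope. The interior estimates of \cite{EH} and interpolation give \eqref{round}.

\begin{proof}[Proof of Lemma \ref{linear}]
Since $(1/\kappa)_t=-(\kappa_{\vt\vt}+\kappa)$, we have
$$\frac d{dt}\int\frac g\kappa\,d\vt=\int\frac{\cJ g}\kappa\,d\vt=O(r^{3/2}).$$
So the two expressions for $\alpha$ exist and agree. Subtracting $\alpha\kappa$ from $g$, we may assume that $\int g/(r\kappa)\,d\vt=O(r^{5/2})$.

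Write $g=g_0+g_1+g_2$, where the three terms contain the Fourier modes with $k=0$, $|k|=1$ and $|k|\geq2$. Norms are taken in $L^2(d\vt)$. Since $\int\nn/\kappa\,d\vt=0$, the last estimate and \eqref{round} give
\begin{equation}\label{mean}
\|g_0\|\leq Cr^{5/2}+o(1)\|g_2\|\qquad\text{as }r\to0 .
\end{equation}
Let $s=-\log r$ and $G=g_{\vt\vt}+g$. The equation becomes
\begin{equation}\label{rescaled}
g_s=(r\kappa)^2G+O_*(r^{5/2}).
\end{equation}
Consider $\cE=\int(g_\vt^2-g^2)\,d\vt$. We have $\|G\|^2\geq3\cE$, because $(k^2-1)^2\geq3(k^2-1)$ for all integers $k$. For large $s$, therefore,
$$\cE_s=-2\int g_sG\,d\vt\leq-\tfrac{11}6\|G\|^2+Cr^5\leq-\tfrac{11}2\,\cE+Ce^{-5s}.$$
Hence $\cE\leq Cr^5$. As $\cE\geq3\|g_2\|^2-\|g_0\|^2$, it follows from \eqref{mean} that $\|g_0+g_2\|\leq Cr^{5/2}$.

The function $G$ depends only on $g_0+g_2$. Multiplying \eqref{rescaled} by $\nn$ and integrating by parts twice, we get $\frac d{ds}\int g\,\nn\,d\vt=O(r^{5/2})$. So there is $d\in\R^2$ with $\|g-d\cdot\nn\|\leq Cr^{5/2}$. The function $g-d\cdot\nn$ also solves \eqref{rescaled}. This equation is uniformly parabolic in $(\vt,s)$, and all derivatives of its coefficients are bounded. Interior estimates on unit intervals of $s$ give $g-d\cdot\nn=O_*(r^{5/2})$.
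\end{proof}

\begin{proof}[Proof of Lemma \ref{regular}]
The function $g=h-r^2\kappa=h-r\partial_rh$ satisfies $\cJ g=0$. At $t=0$ we have $\int g/\kappa\,d\vt=2|K|-4\pi T=0$. By Lemma \ref{linear}, $g=d\cdot\nn+O_*(r^{5/2})$, and letting $r\to0$ shows that $d=c$. So the function $H=(h-c\cdot\nn)/r$ satisfies $r\partial_rH=O_*(r^{3/2})$. Since $H+r\partial_rH=r\kappa\to1$, we obtain
$$h=c\cdot\nn+r+O_*(r^{5/2}).$$

Next we show by induction on $k\geq1$ that $\partial_\sigma^kh=d_k\cdot\nn+O_*(r^{5/2})$ for some $d_k\in\R^2$. Let $R=h_{\vt\vt}+h=1/\kappa$. By the inductive hypothesis, $\partial^i_\sigma R=O_*(r^{5/2})$ for $1\leq i<k$. We differentiate $h_t=-1/R$ a total of $k$ times in $\sigma$. This shows that $\cJ\partial_\sigma^kh$ is a linear combination of terms
$$\kappa^{j+1}\,\partial_\sigma^{i_1}R\cdots\partial_\sigma^{i_j}R,\qquad j\geq2,\quad 1\leq i_1,\dots,i_j<k,$$
each of which is $O_*(r^2)$. The enclosed area does not depend on $\sigma$, so $\int h_\sigma R\,d\vt=0$. Differentiating this identity $k-1$ times, we find that $\int R\,\partial_\sigma^kh\,d\vt\to0$ as $r\to0$. Thus Lemma \ref{linear} applies with $\alpha=0$, and the induction is complete. The convergence $\partial_\sigma^kh\to d_k\cdot\nn$ is uniform. Hence $d_k=\partial^k_\sigma c$, and these vectors, as well as $c$, are continuous in the parameters.

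Finally we use $Y=r\nn$ as a Cartesian variable. The formula $\xi=h\nn+h_\vt\tau$ becomes
$$\xi=c+Y+\Gamma(Y,\sigma,\eps),\qquad |\partial_Y^j\partial_\sigma^k\Gamma|\leq C_{jk}|Y|^{5/2-j}.$$
So $(Y,\sigma)\mapsto(\xi,\sigma)$ is a $C^2$ diffeomorphism near $Y=0$, with uniform bounds. Its inverse satisfies $DY=I+O(r^{3/2})$ and $D^2Y=O(r^{1/2})$. Therefore $u=T-|Y|^2/2$ is of class $C^2$, and $D^2u+I=O(r^{3/2})$. This is \eqref{umbilic}, because $|\nabla u|$ and $|\xi-c|$ are comparable to $r$. Away from $\xi=c$, the claims follow from the smooth dependence of the flow on the initial curve.
\end{proof}

\end{document}
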